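\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\av}[1]{\mathrm{Av}(#1)}
\newcommand{\rect}{\mathrm{rect}}

\title{A Short Proof of Brignall's Theorem\\ on Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall proved that the wreath product $X\wr Y$ of two finitely based
permutation classes is finitely based whenever the proper pin sequences in
$Y$ have bounded length. We deduce this theorem, with the same bound on the
length of the basis elements, from two extremal arguments of one paragraph
each. The proof is self-contained, and does not use the substitution
decomposition, $Y$-profiles or minimal blocks.
\end{abstract}

\section{Introduction and Statement of Theorem}

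Two sequences of distinct numbers are \emph{order isomorphic} if they have
the same length and their entries come in the same relative order. A
permutation $\pi$ \emph{involves} $\sigma$, written $\sigma\leq\pi$, if one of
its subsequences is order isomorphic to $\sigma$. Thus the subsequence $564$
shows that $231\leq 531642$. All our permutations are finite and nonempty. A
\emph{permutation class} is a set which contains every permutation involved
in one of its members. Its \emph{basis} consists of the minimal permutations
outside it, and $\av{B}$ denotes the class with basis $B$.

The \emph{inflation} $\sigma[\alpha_1,\ldots,\alpha_n]$ is formed by
substituting for the $i$th entry of $\sigma$ a block of consecutive values
order isomorphic to $\alpha_i$, so that $231[12,12,21]=345621$. The
\emph{wreath product} of two classes is
\[
X\wr Y=\{\sigma[\alpha_1,\ldots,\alpha_n]\mid \sigma\in X,\
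\alpha_1,\ldots,\alpha_n\in Y\}.
\]
This is a class, since deleting an entry either shrinks a block or removes it.

Atkinson and Stitt~\cite{AS} showed that $X\wr\av{21}$ has a finite basis
whenever $X$ does, whereas the basis of $\av{21}\wr\av{321654}$ is infinite.
Brignall~\cite{B} then found a general sufficient condition in terms of the
pin sequences of Brignall, Huczynska and Vatter~\cite{BHV}, whose definition
is recalled in Section~\ref{sec-pins}. Our aim is a short proof of his result.

\begin{thm}[Brignall~\cite{B}]\label{thm-main}
Let $X$ and $Y$ be finitely based classes. If the proper pin sequences
occurring in members of $Y$ have bounded length, then $X\wr Y$ is finitely
based.
\end{thm}

The word ``proper'' is omitted from the statement in~\cite{B}. A bound on all
pin sequences is in particular a bound on the proper ones, so
Theorem~\ref{thm-main} covers either reading.

The proof in~\cite{B} first uses the substitution decomposition to show that
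every permutation has a unique shortest deflation by members of $Y$, its
\emph{$Y$-profile}. A second induction shows that a greedy algorithm computes
this profile, and a third relates the greedy blocks to minimal intervals.
Proper pin sequences are then extracted from saturated ones. Finally, within
any permutation outside $X\wr Y$, a subsequence of bounded length is selected
whose $Y$-profile is outside $X$.

We select essentially the same subsequence. The greedy blocks, their leftmost
points, and the use of two pin sequences to enclose a basis element of $Y$ are
all Brignall's ideas. The simplification lies in the justification: we check
directly that the subsequence has no decomposition of the required kind, so
no theory of profiles is needed. What remains are forms of Lemmas~4.2(ii)
and~5.2 of~\cite{B}, each of which we prove from the definitions by an
extremal choice (Lemmas~\ref{lem-leaders} and~\ref{lem-pins}). The second
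argument has a close precedent for graphs. Brignall, Mandrick and
Vatter~\cite[Proposition~2.4]{BMV}, reproving a result of Chudnovsky, Kim, Oum
and Seymour~\cite[Proposition~2.1]{CKOS}, show in much the same way that the
vertices reached by chains from a given pair form a module.

\section{Intervals and Greedy Blocks}

We identify a permutation $\pi$ with the set of points $(i,\pi(i))$, which
carries two linear orders, by \emph{position} and by \emph{value}. Each
nonempty subset $S$ of $\pi$ is treated as the permutation to which it is
order isomorphic, so a statement such as $S\in Y$ makes sense.

An \emph{interval} of $S$ is a nonempty subset which is contiguous in $S$ in
both orders, and a \emph{$Y$-interval} is an interval belonging to $Y$. If $S$
is partitioned into intervals, all ways of picking one point from each part
give the same permutation. The definition of the wreath product therefore
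says that
\begin{itemize}
\item[$(*)$] $S\in X\wr Y$ if and only if $S$ has a partition into
$Y$-intervals such that picking one point from each part gives a member
of~$X$.
\end{itemize}

Let $Y$ be nonempty, so that single points are $Y$-intervals. Partition $\pi$
from left to right into \emph{greedy blocks} $B_1,B_2,\ldots$ as follows: let
$a_i$ be the leftmost point not yet used, and let $B_i$ be the largest
$Y$-interval of $\pi$ whose leftmost point is $a_i$. We call the points $a_i$
the \emph{leaders}. For example, when $Y=\av{123}$ the greedy blocks of
$345621$ are $34$, $56$ and $21$, and the leaders are $3$, $5$ and $2$. As
$45$ shows, a $Y$-interval may meet two greedy blocks. However:

\begin{lem}\label{lem-leaders}
No $Y$-interval of $\pi$ contains two leaders.
\end{lem}

\begin{proof}
Suppose that the $Y$-interval $I$ does, and let $a_i$ be the leftmost leader
in $I$, so that $a_{i+1}\in I$ too. Obtain $J$ from $I$ by deleting the points
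to the left of $a_i$. If $i=1$, then $J=I$. If $i>1$, then $a_{i-1}\notin I$,
so $J=I\setminus B_{i-1}$; and since $B_{i-1}$ is an interval not contained in
$I$, removing it can only trim one end of $I$ in each of the two orders. In
both cases $J$ is an interval, and $J\in Y$ because $J\subseteq I$. But $J$
starts at $a_i$ and contains $a_{i+1}$, contrary to the choice of $B_i$.
\end{proof}

\section{Pin Sequences and the Basis}\label{sec-pins}

Deleting points from $\pi$ can create new $Y$-intervals, and these might
contain two leaders. Pin sequences will tell us which points to keep in order
to prevent this.

Write $\rect(p_1,\ldots,p_m)$ for the smallest closed axis-parallel rectangle
containing the points $p_1,\ldots,p_m$ of $\pi$. A \emph{pin} for this
rectangle is a point of $\pi$ outside it which lies within its range of
positions or its range of values. According to the side on which it lies, the
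pin has \emph{direction} left, right, up or down. The points of $\pi$ in the
rectangle form an interval exactly when there is no pin.

A sequence $p_1,\ldots,p_m$ of $m\geq2$ distinct points of $\pi$ is a
\emph{pin sequence from $p_1,p_2$} if $p_{i+1}$ is a pin for
$\rect(p_1,\ldots,p_i)$ whenever $2\leq i<m$. It is \emph{proper} if each of
these pins also satisfies:
\begin{itemize}
\item \emph{Maximality}: $p_{i+1}$ is the furthest pin for
$\rect(p_1,\ldots,p_i)$ in its direction.
\item \emph{Separation}: in one of the two orders, $p_{i+1}$ lies between
$p_i$ and $\rect(p_1,\ldots,p_{i-1})$.
\end{itemize}
For example, the entries of $315264$ form a proper pin sequence when taken in
the order $3,1,2,5,4,6$. Note that a proper pin sequence remains one when the
other points of $\pi$ are deleted.

\begin{lem}\label{lem-pins}
Let $p$ and $q$ be distinct points of $\pi$, and let $R$ be the smallest
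axis-parallel rectangle containing every proper pin sequence from $p,q$. Then
the points of $\pi$ in $R$ form an interval.
\end{lem}

\begin{proof}
If not, $R$ has a pin, which by symmetry we take to be a right pin. By value,
it lies between $p$ and the highest or lowest point of $\pi$ in $R$, and that
point is on a proper pin sequence from $p,q$. So there is a proper pin
sequence $p_1,\ldots,p_m$ from $p,q$ whose rectangle has a pin to the right of
$R$. Choose one with $m$ least, and let $z$ be the rightmost pin for its
rectangle. The value of $z$ is outside the range of values of
$\rect(p_1,\ldots,p_{m-1})$, trivially if $m=2$ and by the choice of $m$
otherwise. Hence $z$ satisfies separation as well as maximality, and
$p_1,\ldots,p_m,z$ is a proper pin sequence which leaves $R$, a contradiction.
\end{proof}

Theorem~\ref{thm-main} now follows, in a quantitative form which gives the
same bound as~\cite{B}.

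\begin{thm}\label{thm-bound}
Let $b$, $d$ and $N$ be positive integers. Suppose that the basis elements of
$X$ have length at most $d$, that those of $Y$ have length at most $b$, and
that no member of $Y$ has a proper pin sequence of $N+2$ points. Then every
basis element of $X\wr Y$ has length at most
\[
d+(d-1)\bigl(2(N-1)+b\bigr).
\]
\end{thm}

\begin{proof}
We may assume that $Y$ is nonempty, as otherwise $X\wr Y$ has basis $\{1\}$.
Let $\pi$ be a basis element of $X\wr Y$. By $(*)$, its set of leaders is not
in $X$. Hence there are $k\leq d$ leaders, say $c_1,\ldots,c_k$ from left to
right, which form a basis element of $X$. For each $j<k$ we choose a subset
$W_j$ of $\pi$ with $W_j\notin Y$.
\begin{enumerate}
\item[(i)] If there is a proper pin sequence of $N+2$ points from
$c_j,c_{j+1}$, let $W_j$ be its set of points. This is not in $Y$, by
hypothesis.
\item[(ii)] Otherwise, every proper pin sequence from $c_j,c_{j+1}$ has at
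most $N+1$ points. Let $I$ be the interval given by Lemma~\ref{lem-pins} for
this pair. By construction, its leftmost and rightmost points each lie on such
a sequence, and by Lemma~\ref{lem-leaders}, $I\notin Y$. Let $W_j$ consist of
these two sequences together with one copy in $I$ of a basis element of $Y$.
\end{enumerate}
Apart from $c_j$ and $c_{j+1}$, the set $W_j$ has at most $2(N-1)+b$ points in
case~(ii), and $N\leq 2(N-1)+b$ points in case~(i). So the size of
\[
\omega=\{c_1,\ldots,c_k\}\cup W_1\cup\cdots\cup W_{k-1}
\]
is within the stated bound.

Consider an interval of $\omega$ containing two of $c_1,\ldots,c_k$. It
contains some consecutive pair $c_j,c_{j+1}$. It then contains the pin
sequences chosen for that pair, because each pin lies between two earlier
points of its sequence in one of the two orders. It therefore contains all of
$W_j$, whose leftmost and rightmost points are on those sequences, and so it
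is not in $Y$.

Thus every partition of $\omega$ into $Y$-intervals puts $c_1,\ldots,c_k$ in
different parts. Since $\{c_1,\ldots,c_k\}\notin X$, we have
$\omega\notin X\wr Y$ by $(*)$, and the minimality of $\pi$ gives
$\pi=\omega$.
\end{proof}

\section{Concluding Remarks}

Although $Y$-profiles were not needed above, they are useful elsewhere, for
instance in the work of Albert, Ru\v{s}kuc and Vatter~\cite{ARV}. Their basic
properties can be read off from Lemma~\ref{lem-leaders}. Let $\lambda$ be the
permutation formed by the leaders of $\pi$. If
$\pi=\sigma[\alpha_1,\ldots,\alpha_n]$ with every $\alpha_i\in Y$, then the
leaders fall in different blocks, so $\lambda\leq\sigma$. Hence $\lambda$ is
the unique shortest such $\sigma$, and $\pi\in X\wr Y$ if and only if
$\lambda\in X$. This recovers Lemma~3.1, Theorem~3.2 and Lemma~3.3
of~\cite{B}.

The hypothesis on pin sequences was used only in case~(i). It cannot simply be
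dropped, as the example of Atkinson and Stitt shows, and~\cite{B} gives further
examples, among them $\av{25134}\wr\av{321}$. Our argument says nothing about
whether the hypothesis is necessary. In particular, it does not settle the
test case proposed by Brignall.

\begin{question}[Brignall~\cite{B}]
Let $Y=\av{321,2341,3412,4123}$. Does $X\wr Y$ have a finite basis whenever
$X$ does?
\end{question}

\end{document}
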